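\documentclass{amsart}
\usepackage{amsthm,amssymb,mathtools}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hk}{\tilde{H}^{k}}
\newcommand{\Mass}{\operatorname{Mass}}

\newtheorem{prop}{Proposition}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{res}{Result}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}

\title[A short proof of loglog supercritical scattering]{A Short Proof Of Scattering For The Radial Loglog Energy-Supercritical Schr\"odinger Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Roy's theorem \cite{roy} that radial solutions of $i\partial_t u+\triangle u=|u|^{\frac{4}{n-2}}u\log^{c}(\log(10+|u|^{2}))$, $n\in\{3,4\}$, with data in $\dot H^{1}\cap\dot H^{k}$, $k>\frac n2$, are global and scatter when $c>0$ is small. The concentration analysis of Bourgain and Tao is replaced by one application of the dispersive estimate, from a time selected by means of the Morawetz inequality. The argument allows $c<\frac1{12}$ for $n=3$ and $c<\frac1{22}$ for $n=4$, which contains the ranges known before.
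\end{abstract}

\maketitle

\section{Introduction}

Let $n\in\{3,4\}$, $p:=\frac{4}{n-2}$ and $0<c<1$. This paper concerns the equation
\begin{equation}\label{nls}
i\partial_t u+\triangle u=F(u),\qquad F(z):=|z|^{p}z\,g(|z|),\qquad g(s):=\log^{c}\big(\log(10+s^{2})\big).
\end{equation}
The data lie in $\Hk:=\dot H^{1}(\R^n)\cap\dot H^{k}(\R^n)$ with $k>\frac n2$. As usual $\dot H^1$ is regarded as a subspace of $L^{\frac{2n}{n-2}}=L^{p+2}$, so that $\Hk$ embeds in $L^{p+2}\cap L^\infty$.

With $g$ replaced by $1$, \eqref{nls} is the defocusing energy-critical equation. Its radial solutions are global and scatter by the work of Bourgain \cite{bour}; see also Grillakis \cite{grill}. Tao \cite{taorad} removed the induction on energy from Bourgain's proof and obtained a spacetime bound that is exponential in a power of the energy. Killip, Visan and Zhang \cite{kvz} streamlined that argument further. Nonradial data are treated in \cite{ckstt,rv,visan}. For some supercritical powers, in contrast, defocusing solutions can blow up \cite{mrrs,bcgs}.

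Equation \eqref{nls} lies between these two regimes. Roy \cite{roy} adapted Tao's argument to it and proved global existence and scattering for radial data when $c<\frac1{5772}$ ($n=3$) or $c<\frac{3}{8024}$ ($n=4$). In \cite{royjensen} he reached $c<\frac1{2744}$ and $c<\frac1{1600}$ by optimizing the same scheme. That paper also treats $1<k\le\frac n2$ and $n=5$, which we do not consider. Our purpose is to give a much shorter proof of the theorem of \cite{roy}.

By an \emph{$\Hk$-solution} on an interval $I$ we mean a function $u\in\mathcal C(I,\Hk)$ such that, for all $t_0,t\in I$,
\begin{equation}\label{duhamel}
u(t)=u_{l,t_0}(t)-i\int_{t_0}^{t}e^{i(t-s)\triangle}F(u(s))\,ds,\qquad u_{l,t_0}(t):=e^{i(t-t_0)\triangle}u(t_0).
\end{equation}
The proof is organized around the norm
\[
Z(I,u):=\|u\|_{L^{p}_tL^{\infty}_x(I)} .
\]
In terms of this norm the local theory is elementary.

\begin{prop}[Local well-posedness]\label{prop:local}
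Every $u_0\in\Hk$ is the value at $t=0$ of a unique maximal $\Hk$-solution $u$, defined on an open interval $I_{max}$. If $\|u(t)\|_{\Hk}$ is bounded on $I_{max}$, then $I_{max}=\R$. If $u_0$ is radial, so is $u$.
\end{prop}

\begin{prop}[Criterion for global existence and scattering]\label{prop:crit}
If $\|u\|_{L^\infty_tL^\infty_x(I_{max})}$ and $Z(I_{max},u)$ are finite, then $I_{max}=\R$ and $e^{-it\triangle}u(t)$ converges in $\Hk$ as $t\to\pm\infty$.
\end{prop}

Put $b_3:=12$ and $b_4:=22$. We prove the following.

\begin{thm}\label{thm:main}
Let $n\in\{3,4\}$, $k>\frac n2$ and $0<c<\frac1{b_n}$. For every radial $u_0\in\Hk$, the solution of \eqref{nls} with $u(0)=u_0$ is global, and there are $u_{0,\pm}\in\Hk$ with
\[
\lim_{t\to\pm\infty}\|u(t)-e^{it\triangle}u_{0,\pm}\|_{\Hk}=0 .
\]
Furthermore,
\begin{equation}\label{mainbound}
\|u\|_{L_t^{\frac{2(n+2)}{n-2}}L_x^{\frac{2(n+2)}{n-2}}(\R)}+Z(\R,u)+\|u\|_{L^\infty_t\Hk(\R)}\le C\big(\|u_0\|_{\Hk}\big).
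\end{equation}
\end{thm}

\begin{rem}
In \cite{roy} solutions are also required to lie in certain Strichartz spaces. On compact intervals this is automatic, by the Strichartz estimates \cite{keeltao} and the fact that $F(u)\in\mathcal C(I,\Hk)$. The two notions of solution therefore agree, and Theorem \ref{thm:main} contains the main theorem of \cite{roy}.
\end{rem}

We next fix the notation and list the estimates that will be used. Constants, including those implied by $\lesssim$ and $\sim$, may always depend on $n$, $c$ and $k$. We abbreviate $\|\cdot\|_{L^r(\R^n)}$ to $\|\cdot\|_r$.

The function $g$ is nondecreasing and $g\ge\frac12$. The map $z\mapsto g(|z|)$ is smooth on $\mathbb C=\R^2$, and its derivatives of order $j\geq1$ are $O((1+|z|)^{-j})$. Since $p\in\{2,4\}$, the map $F$ is smooth, and
\begin{equation}\label{gprop}
g(2s)\lesssim g(s),\qquad |\nabla^jF(z)|\lesssim|z|^{p+1-j}g(|z|)\quad(0\le j\le3).
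\end{equation}

We need the dispersive estimate
\begin{equation}\label{disp}
\|e^{it\triangle}f\|_r\lesssim|t|^{-n(\frac12-\frac1r)}\|f\|_{r'}\qquad(2\le r\le\infty),
\end{equation}
Hardy's inequality $\|f/|x|\|_2\lesssim\|\nabla f\|_2$, and the Gagliardo--Nirenberg inequality \cite{nirenberg}
\begin{equation}\label{gn}
\|f\|_\infty\lesssim\|f\|_{p+2}^{1-\theta}\|\nabla f\|_r^{\theta},\qquad n<r\le\infty,\quad(1-\theta)\tfrac{n-2}{2}=\theta\big(1-\tfrac nr\big).
\end{equation}
For radial $f\in\Hk$ we also have
\begin{align}
|f(x)|&\lesssim|x|^{-\frac2p}\|\nabla f\|_2,\label{radial}\\
Z(\R,e^{it\triangle}f)&\lesssim\|\nabla f\|_2.\label{strich}
\end{align}
The first bound is the Cauchy--Schwarz inequality applied to $\int_{|x|}^\infty|\partial_rf|\,dr$. The second is a known Strichartz estimate \cite[Proposition 2.1 and Theorem 1.2]{glny}; Appendix B contains a short proof.

An $\Hk$-solution conserves the energy\footnote{\label{foot}The conservation laws in this paper are justified by mollifying in $x$. The mollified function satisfies $i\partial_tu_\epsilon+\triangle u_\epsilon=F(u)_\epsilon$. Uniformly on compact time intervals, $u_\epsilon\to u$ in $\Hk$, both $F(u)_\epsilon$ and $F(u_\epsilon)$ tend to $F(u)$ in $H^1$, and $\partial_tu_\epsilon$ is bounded in $H^{-1}$. Thus $\frac{d}{dt}E(u_\epsilon)=\Re\langle F(u_\epsilon)-F(u)_\epsilon,\partial_tu_\epsilon\rangle\to0$. The local laws \eqref{masslaw} and \eqref{momlaw}, tested against a function in $C_c^\infty$, involve at most one derivative of $u_\epsilon$ and of $F(u)_\epsilon$, so they also pass to the limit.}
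\[
E(u):=\int_{\R^n}\tfrac12|\nabla u|^2+W(u)\,dx,\qquad W(z):=\int_0^{|z|}s^{p+1}g(s)\,ds.
\]
By \eqref{gprop} and the monotonicity of $g$,
\begin{equation}\label{W}
|z|^{p+2}g(|z|)\lesssim W(z)\le\tfrac1{p+2}|z|^{p+2}g(|z|).
\end{equation}
In particular $E(u)$ is bounded in terms of $\|u_0\|_{\Hk}$. Finally, we set
\[
\Mass(R,t):=\|u(t)\|_{L^2(|x|\le R)},\qquad V(t):=\int_{\R^n}\frac{|u|^{p+2}g(|u|)}{|x|}(t,x)\,dx .
\]

The paper is arranged as follows. Section \ref{sec:local} contains the proofs of Propositions \ref{prop:local} and \ref{prop:crit}. In Section \ref{sec:main} the theorem is deduced, by Gronwall's inequality, from the next estimate.

\begin{prop}[Bound of the $L^p_tL^\infty_x$ norm]\label{prop:bound}
Let $u$ be a radial $\Hk$-solution on a compact interval $J$, with $E(u)\le E$ and $\|u\|_{L^\infty_tL^\infty_x(J)}\le M$. Put $G:=1+g(M)$. Then
\[
Z(J,u)^p\le\exp\big(C(E)\,G^{b_n}\big).
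\]
\end{prop}

We prove this in Section \ref{sec:bound}. Suppose that $\Mass(R,t_0)\le\delta R$ with $\delta$ small. By the Morawetz inequality there is a time $\tau\in[t_0-\delta R^2,t_0]$ such that the average of $V$ over \emph{every} interval ending at $\tau$ is $O(1/R)$. This is subcritical information. Inserted in the dispersive estimate, it shows that the whole nonlinear history before $\tau$ contributes little to $Z([\tau,t_0+\delta R^2],u)$. Hardy's inequality provides a suitable $R$ that is not too small, and the proposition follows by covering $J$. Appendix A proves the one nonlinear Sobolev estimate that we need.

The proofs in \cite{taorad,kvz,roy,royjensen} instead cut $J$ into intervals on which $u$ has a fixed spacetime norm. They extract a bubble of mass on most of these intervals and locate it near the origin. They then show that some interval is long, and run Bourgain's combinatorial algorithm to find intervals accumulating at one time. None of these steps occurs here. We use no theorem about the energy-critical equation, no stability theory and no fractional Leibniz rule in spacetime norms.

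Several ingredients are borrowed. The reduction of the theorem to a bound that is exponential in a power of $g(M)$ is Roy's \cite{roy}, and norms close to $Z$ are used in \cite{royjensen}. The localized Morawetz inequality, local mass conservation, and the use of the energy to limit the number of scales that carry mass come from \cite{bour,grill,taorad,kvz}. From \cite{taorad} we take the comparison with the two free waves issued from the endpoints of $J$, and the observation that dispersion smooths the remaining Duhamel term. Tao \cite{taowave} combined an $L^2_tL^\infty_x$ estimate, a Morawetz inequality and \eqref{radial} for a logarithmically supercritical wave equation. In subcritical problems it is classical to insert a Morawetz bound in Duhamel's formula; see Lin and Strauss \cite{linstrauss} and Dodson and Murphy \cite{dm}. What we add is the choice of $\tau$, which makes this last idea work at the critical scaling. The selection device itself is that of F.~Riesz's rising sun lemma \cite{riesz}.

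\section{Local well-posedness and criterion for global existence}\label{sec:local}

\subsection{Proof of Proposition \ref{prop:local}}
The group $e^{it\triangle}$ is strongly continuous and isometric on $\Hk$. By Proposition \ref{prop:moser}(i) in Appendix A, $F$ is Lipschitz on bounded subsets of $\Hk$. Hence Picard iteration solves \eqref{duhamel} in $\mathcal C([-T,T],\Hk)$, with $T>0$ depending only on an upper bound for $\|u_0\|_{\Hk}$. This gives existence and the continuation statement. Uniqueness follows from the Lipschitz bound and Gronwall's inequality. Since \eqref{nls} is invariant under rotations, uniqueness implies that radial symmetry is preserved. \qed

\subsection{Proof of Proposition \ref{prop:crit}}
Let $J\subset I_{max}$ be an interval containing $0$ on which $|u|\le M$. By Proposition \ref{prop:moser}(ii),
\begin{equation}\label{tame}
\|F(u(t))\|_{\Hk}\le\Lambda_k(M)\|u(t)\|_\infty^p\|u(t)\|_{\Hk}\qquad(t\in J),
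\end{equation}
where $\Lambda_k(M)\lesssim g(M)$ if $k<3$. So \eqref{duhamel} and Gronwall's inequality give
\begin{equation}\label{gronwall}
\|u\|_{L^\infty_t\Hk(J)}\le\|u_0\|_{\Hk}\exp\big(\Lambda_k(M)Z(J,u)^p\big).
\end{equation}
Take $J=I_{max}$. Then $u$ is bounded in $\Hk$, so $I_{max}=\R$. By \eqref{tame}, $F(u)\in L^1(\R,\Hk)$. Therefore $e^{-it\triangle}u(t)=u_0-i\int_0^te^{-is\triangle}F(u(s))\,ds$ converges as $t\to\pm\infty$. \qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

In this section $C$ denotes various constants depending on $\|u_0\|_{\Hk}$. Let $J\subset I_{max}$ be a compact interval containing $0$, and put
\[
M:=\|u\|_{L^\infty_tL^\infty_x(J)}<\infty,\qquad y:=\log\log(10+M^2),\qquad G:=1+g(M)=1+y^c.
\]
The exponent $\sigma:=\min(k,\frac52)$ lies in $(\frac n2,3)$, and $u$ is also an $\tilde H^\sigma$-solution. Sobolev embedding, \eqref{gronwall} with $\sigma$ in place of $k$, and Proposition \ref{prop:bound} yield
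\[
M\le C\exp\big(CG\,Z(J,u)^p\big)\le\exp\exp\big(CG^{b_n}\big).
\]
Taking logarithms twice, we obtain
\[
y\le C\big(1+y^{cb_n}\big).
\]
Since $cb_n<1$, this forces $y\le C$. Thus $M\le C$, and $Z(J,u)\le C$ by Proposition \ref{prop:bound}.

These bounds do not depend on $J$, so they hold on $I_{max}$. Proposition \ref{prop:crit} gives global existence and scattering, and \eqref{gronwall} bounds $\|u\|_{L^\infty_t\Hk(\R)}$. Finally $\frac{2(n+2)}{n-2}=p+(p+2)$, so
\[
\int_\R\int_{\R^n}|u|^{\frac{2(n+2)}{n-2}}\,dx\,dt\le Z(\R,u)^p\sup_t\|u(t)\|_{p+2}^{p+2}\le C .
\]
This proves \eqref{mainbound}. \qed

\section{Proof of Proposition \ref{prop:bound}}\label{sec:bound}

Write $J=[t_1,t_2]$. Throughout this section constants may depend on $E$, but not on $M$ or $J$. Conservation of energy, \eqref{W} and Hardy's inequality give
\begin{equation}\label{energy}
\int_{\R^n}|\nabla u|^2+\frac{|u|^2}{|x|^2}+|u|^{p+2}g(|u|)\,dx\lesssim1\qquad(t\in J).
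\end{equation}
We use the localized Morawetz inequality in a form that keeps the local mass on the right-hand side. Its proof is in Subsection \ref{sub:mor}.

\begin{lem}[Morawetz estimate]\label{lem:mor}
There is a constant $C_0\ge1$ such that, for all $R>0$ and all $s\le t_0$ in $J$,
\[
\int_s^{t_0}V(t)\,dt\le C_0\Big(\Mass(R,t_0)+\frac{t_0-s}{R}\Big).
\]
\end{lem}

\medskip\noindent\fbox{\textbf{Step 1}}\medskip

We select the time from which Duhamel's formula will be applied.

\begin{res}[Choice of a time]\label{res:time}
Let $t_0\in J$ and $R,\delta>0$ satisfy $\Mass(R,t_0)\le\delta R$. Then there is $\tau\in J\cap[t_0-\delta R^2,t_0]$ such that
\begin{equation}\label{sun}
\int_s^\tau V(t)\,dt\le2C_0\frac{\tau-s}{R}\qquad\text{for all }s\in[t_1,\tau].
\end{equation}
\end{res}

\begin{proof}
Let $\tau$ be a point of $[t_1,t_0]$ at which the continuous function
\[
\phi(s):=\int_s^{t_0}V(t)\,dt-2C_0\frac{t_0-s}{R}
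\]
is largest. The inequality $\phi(s)\le\phi(\tau)$ is \eqref{sun}. By Lemma \ref{lem:mor},
\[
0=\phi(t_0)\le\phi(\tau)\le C_0\Big(\delta R-\frac{t_0-\tau}{R}\Big),
\]
so $t_0-\tau\le\delta R^2$.
\end{proof}

\medskip\noindent\fbox{\textbf{Step 2}}\medskip

For a while after such a time, the effect of the earlier nonlinear interactions is small.

\begin{res}[Contribution of the past]\label{res:past}
There is a constant $C_1\ge1$ such that, if $\tau\in J$ satisfies \eqref{sun}, then for every $\delta>0$
\[
Z\big([\tau,\tau+2\delta R^2],\,u_{l,\tau}-u_{l,t_1}\big)^p\le C_1\big(G^{n-1}\delta\big)^{\frac1n}.
\]
\end{res}

\begin{proof}
By \eqref{duhamel},
\[
v(t):=u_{l,\tau}(t)-u_{l,t_1}(t)=-i\int_{t_1}^{\tau}e^{i(t-s)\triangle}F(u(s))\,ds .
\]
The first expression, Sobolev embedding and \eqref{energy} show that $\|v(t)\|_{p+2}\lesssim1$.

Let $\gamma:=\frac2{n+1}$ and $\frac1r:=\frac12-\gamma$. Thus $r=\infty$ if $n=3$, and $r=10$ if $n=4$. We have $\frac p\gamma=(p+2)+\frac p2$, and $|u|^{p/2}\lesssim|x|^{-1}$ by \eqref{radial}. Hence
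\[
\int_{\R^n}\big(|u|^pg(|u|)\big)^{\frac1\gamma}dx\lesssim G^{\frac1\gamma-1}V .
\]
By \eqref{gprop} and H\"older's inequality,
\[
\|\nabla (F(u))\|_{r'}\lesssim\|\nabla u\|_2\,\big\||u|^pg(|u|)\big\|_{1/\gamma}\lesssim G^{1-\gamma}V^\gamma .
\]
Since $n\gamma=2-\gamma$, the dispersive estimate \eqref{disp} gives, for $t>\tau$,
\[
\|\nabla v(t)\|_r\lesssim G^{1-\gamma}\int_{t_1}^\tau\frac{V(s)^\gamma}{(t-s)^{2-\gamma}}\,ds .
\]
Split the integral into the regions $\ell\le t-s<2\ell$, where $\ell=2^j(t-\tau)$ and $j=0,1,\dots$. Each region is contained in $[\tau-2\ell,\tau]\cap J$. By \eqref{sun} and H\"older's inequality, the integral of $V^\gamma$ over it is $O(\ell R^{-\gamma})$. Summing the geometric series, we get
\[
\|\nabla v(t)\|_r\lesssim G^{1-\gamma}R^{-\gamma}(t-\tau)^{\gamma-1}=\Big(\frac{G^{n-1}}{R^2(t-\tau)^{n-1}}\Big)^{\frac1{n+1}}.
\]
Now apply \eqref{gn}, where $\theta=\frac13$ if $n=3$ and $\theta=\frac58$ if $n=4$. In both cases $p\theta=\frac{n+1}n$, so
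\[
\|v(t)\|_\infty^p\lesssim\big(G^{n-1}R^{-2}\big)^{\frac1n}(t-\tau)^{\frac1n-1}.
\]
Integration over $\tau<t<\tau+2\delta R^2$ finishes the proof.
\end{proof}

\medskip\noindent\fbox{\textbf{Step 3}}\medskip

We pass from the free evolution to the solution in the standard way.

\begin{res}[Short-time bound]\label{res:short}
There is $\eta\in(0,1)$, with $\eta\sim G^{-\frac1{p-1}}$, such that for every $[\tau,\tau']\subset J$
\[
Z([\tau,\tau'],u_{l,\tau})\le2\eta\quad\Longrightarrow\quad Z([\tau,\tau'],u)\le3\eta .
\]
\end{res}

\begin{proof}
The function $z(t):=Z([\tau,t],u)$ is continuous on $[\tau,\tau']$ and vanishes at $\tau$. Each $F(u(s))$ is radial, and $\|\nabla (F(u(s)))\|_2\lesssim G\|u(s)\|_\infty^p$ by \eqref{gprop} and \eqref{energy}. So \eqref{duhamel}, Minkowski's inequality and \eqref{strich} give
\[
z(t)\le2\eta+C_2\,G\,z(t)^p
\]
for some constant $C_2\ge1$. Define $\eta>0$ by $C_2G(3\eta)^p=\frac\eta2$. Then $z$ never takes the value $3\eta$.
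\end{proof}

We now fix $\delta$ by the relation $C_1(G^{n-1}\delta)^{1/n}=\eta^p$. The number $n-1+\frac{np}{p-1}$ equals $6$ for $n=3$ and $11$ for $n=4$. Hence
\begin{equation}\label{delta}
\delta\sim G^{-(n-1)-\frac{np}{p-1}}=G^{-\frac{b_n}2}.
\end{equation}

\medskip\noindent\fbox{\textbf{Step 4}}\medskip

The hypothesis of Result \ref{res:time} holds somewhere in every sufficiently wide range of radii.

\begin{res}[Choice of a radius]\label{res:radius}
There is $K\sim G^{b_n}$ with the following property. For all $t_0\in J$ and $R_0>0$, some $R\in[e^{-K}R_0,R_0]$ satisfies $\Mass(R,t_0)\le\delta R$.
\end{res}

\begin{proof}
By Fubini's theorem and \eqref{energy},
\[
\int_0^\infty\Big(\frac{\Mass(R,t_0)}{R}\Big)^2\frac{dR}R=\frac12\int_{\R^n}\frac{|u(t_0,x)|^2}{|x|^2}\,dx\le C_3
\]
for some constant $C_3\geq1$. If there were no such $R$, the left-hand side would be at least $K\delta^2$. So $K:=2C_3\delta^{-2}$ has the property, and $K\sim G^{b_n}$ by \eqref{delta}.
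\end{proof}

\medskip\noindent\fbox{\textbf{Step 5}}\medskip

It remains to cover $J$. By \eqref{strich} and \eqref{energy},
\[
Z(J,u_{l,t_1})^p+Z(J,u_{l,t_2})^p\lesssim1 .
\]
We may therefore cut $J$ into $O(\eta^{-p})$ closed intervals $I$ such that
\[
Z(I,u_{l,t_1})\le\eta\qquad\text{and}\qquad Z(I,u_{l,t_2})\le\eta .
\]
Fix one of them, and let $t_0$ be any point of its right half. Define $R_0$ by $\delta R_0^2=\frac12|I|$. Take $R$ from Result \ref{res:radius}, and then $\tau$ from Result \ref{res:time}. Since $0\le t_0-\tau\le\delta R^2\le\frac12|I|$, we have $\tau\in I$.

Let $I':=I\cap[\tau,t_0+\delta R^2]$. This interval begins at $\tau$ and has length at most $2\delta R^2$. By Result \ref{res:past} and the choice of $\delta$,
\[
Z(I',u_{l,\tau})\le Z(I',u_{l,t_1})+Z(I',u_{l,\tau}-u_{l,t_1})\le2\eta .
\]
Result \ref{res:short} gives $Z(I',u)\le3\eta$. As $\delta R^2\ge\frac12e^{-2K}|I|$, we have shown that
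\[
Z\big(I\cap[t_0,\,t_0+\tfrac12e^{-2K}|I|],\,u\big)\le3\eta
\]
for every $t_0$ in the right half of $I$. That half is covered by $\lceil e^{2K}\rceil$ such intervals, so it contributes $O(e^{2K}\eta^p)$ to $Z(J,u)^p$.

The left half obeys the same bound. To see this, apply the argument to the solution $\bar u(-t)$, which exchanges the two halves of $I$ and the roles of $t_1$ and $t_2$. Summing over the $O(\eta^{-p})$ intervals $I$, we conclude that $Z(J,u)^p\lesssim e^{2K}$. Since $K\sim G^{b_n}$, Proposition \ref{prop:bound} follows. \qed

\subsection{Proof of Lemma \ref{lem:mor}}\label{sub:mor}

The computation is that of \cite{bour,grill,taorad}, except for the treatment of the boundary terms. With repeated indices summed, \eqref{nls} gives the local conservation laws (see footnote \ref{foot})
\begin{align}
\partial_t|u|^2&=-2\,\partial_j\Im(\bar u\,\partial_ju),\label{masslaw}\\
\partial_t\Im(\bar u\,\partial_ju)&=-2\,\partial_m\Re(\partial_ju\,\overline{\partial_mu})+\tfrac12\partial_j\triangle|u|^2-\partial_jP,\label{momlaw}
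\end{align}
where $P:=|u|^{p+2}g(|u|)-2W(u)$. Indeed, since $\partial_j(W(u))=\Re(\overline{F(u)}\,\partial_ju)$, the contribution of the nonlinearity to \eqref{momlaw} is
\[
\Re\big(\overline{F(u)}\,\partial_ju-\bar u\,\partial_j(F(u))\big)=\partial_j\big(2W(u)-\bar uF(u)\big)=-\partial_jP .
\]
By \eqref{W}, $\frac2n|u|^{p+2}g(|u|)\le P\le|u|^{p+2}g(|u|)$.

Let $\chi$ be a smooth function with $0\le\chi\le1$, equal to $1$ on $|x|\le\frac12$ and supported in $|x|\le1$. Put $\mu(t):=\|\chi(\cdot/R)u(t)\|_2$. By \eqref{masslaw}, Cauchy--Schwarz and \eqref{energy}, we have $|\frac d{dt}\mu^2|\lesssim\mu/R$. So $\mu$ is Lipschitz with constant $O(1/R)$, and
\begin{equation}\label{masslip}
\Mass(R/2,t)\le\mu(t)\lesssim\Mass(R,t_0)+\frac{t_0-s}{R}\qquad(s\le t\le t_0).
\end{equation}

For $0<\epsilon<R$ define
\[
\rho:=(\epsilon^2+|x|^2)^{\frac12},\qquad a(x):=\rho\,\chi(2x/R),\qquad A(t):=\int_{\R^n}\nabla a\cdot\Im(\bar u\nabla u)\,dx .
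\]
Since $|\nabla a|\lesssim1$, we have $|A(t)|\lesssim\Mass(R/2,t)$. By \eqref{momlaw},
\[
A'(t)=\int_{\R^n}2\,\partial_j\partial_ma\,\Re(\partial_ju\,\overline{\partial_mu})-\tfrac12(\triangle^2a)|u|^2+(\triangle a)P\,dx .
\]
On $|x|\le R/4$ the function $a=\rho$ is convex, $\triangle a\ge\frac{n-1}\rho$, and
\[
-\triangle^2a=\frac{(n-1)(n-3)}{\rho^3}+\frac{6(n-3)\epsilon^2}{\rho^5}+\frac{15\epsilon^4}{\rho^7}\ge0 .
\]
On $R/4\le|x|\le R/2$ we have $|\nabla^ja|\lesssim R^{1-j}$ for $j\le4$, so this region contributes $O(1/R)$ by \eqref{energy}. Also $\int_{|x|\ge R/4}P/\rho\,dx\lesssim1/R$. Altogether, for some constant $C$,
\[
\int_{\R^n}\frac P\rho\,dx\le A'(t)+\frac CR .
\]
Integrate over $[s,t_0]$, bound $|A(s)|$ and $|A(t_0)|$ by \eqref{masslip}, and let $\epsilon\to0$ using monotone convergence. \qed

\section{Appendix A}

The following estimates are of the classical Moser type; see for instance \cite{taylor}. We include a proof because the dependence on $M$ matters.

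\begin{prop}[Nonlinear estimates]\label{prop:moser}
Let $k>\frac n2$.
\begin{enumerate}
\item[(i)] $F$ maps $\Hk$ to itself and is Lipschitz on bounded sets.
\item[(ii)] If $f\in\Hk$ and $\|f\|_\infty\le M$, then $\|F(f)\|_{\Hk}\le\Lambda_k(M)\|f\|_\infty^p\|f\|_{\Hk}$. Here $\Lambda_k$ is finite and nondecreasing, and $\Lambda_k(M)\lesssim g(M)$ if $k<3$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $m:=\lfloor k\rfloor+1$ and let $\chi$ be the cutoff of Subsection \ref{sub:mor}. For $N\in2^{\mathbb Z}$ define $f_N$ by $\widehat{f_N}=\chi(\cdot/N)\hat f$. Then $\|f_N\|_\infty\le B\|f\|_\infty$ for a constant $B\ge1$. We claim that, for smooth $\Phi:\mathbb C\to\mathbb C$ with $\Phi(0)=0$,
\begin{equation}\label{comp}
\|\Phi(f)\|_{\Hk}\lesssim\|\Phi\|_{C^m(|z|\le B)}\|f\|_{\Hk}\qquad\text{whenever }\|f\|_\infty\le1 .
\end{equation}

Normalize the $C^m$ norm to be $1$. The $\dot H^1$ bound is the chain rule. Also by the chain rule, $|\nabla^m(\Phi(f_N))|$ is controlled by a sum of products $\prod_i|\nabla^{j_i}f_N|$ with $j_i\ge1$ and $\sum_ij_i=m$. H\"older's inequality and the Gagliardo--Nirenberg inequalities \cite{nirenberg}
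\[
\|\nabla^jh\|_{2m/j}\lesssim\|h\|_\infty^{1-\frac jm}\|\nabla^mh\|_2^{\frac jm}\qquad(1\le j\le m)
\]
then give $\|\nabla^m(\Phi(f_N))\|_2\lesssim\|\nabla^mf_N\|_2$. Since $|\Phi(f)-\Phi(f_N)|\lesssim|f-f_N|$, it follows that
\begin{align*}
\int_{N\le|\xi|<2N}|\widehat{\Phi(f)}|^2\,d\xi&\lesssim\|f-f_N\|_2^2+N^{-2m}\|\nabla^mf_N\|_2^2\\
&\lesssim\int_{\R^n}\min\big(1,|\xi|/N\big)^{2m}|\hat f|^2\,d\xi .
\end{align*}
Multiply by $N^{2k}$ and sum over $N$. As $0<k<m$, this proves \eqref{comp}.

(i) After rescaling $f$, \eqref{comp} shows that every smooth $\Phi$ with $\Phi(0)=0$ maps bounded subsets of $\Hk$ to bounded subsets of $\Hk$. Taking $\Phi(z)=z^2$ and polarizing, we see that $\|fh\|_{\Hk}\lesssim\|f\|_{\Hk}\|h\|_{\Hk}$. The derivatives $F_z$ and $F_{\bar z}$ are smooth and vanish at $0$. So (i) follows from the identity
\[
F(f)-F(h)=\int_0^1F_z(w_\theta)(f-h)+F_{\bar z}(w_\theta)\overline{(f-h)}\,d\theta,\qquad w_\theta:=h+\theta(f-h).
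\]

(ii) We may assume that $\lambda:=\|f\|_\infty>0$. Put
\[
\Phi_\lambda(z):=\lambda^{-p-1}F(\lambda z)=|z|^pz\,g(\lambda|z|).
\]
Then $F(f)=\lambda^{p+1}\Phi_\lambda(f/\lambda)$. So \eqref{comp} gives the estimate, with $\Lambda_k(M)$ a constant multiple of $\sup_{0<\lambda\le M}\|\Phi_\lambda\|_{C^m(|z|\le B)}$. This supremum is finite because $|z|^pz\,g(\lambda|z|)$ is smooth in $(\lambda,z)\in\R\times\mathbb C$. If $k<3$, then $m\le3$, and by \eqref{gprop} the supremum is $\lesssim g(BM)\lesssim g(M)$.
\end{proof}

\section{Appendix B}

For completeness we prove the linear estimate \eqref{strich}. Let $w(t):=e^{it\triangle}f$.

If $n=3$, then \eqref{gn} with $r=6$ gives $\|w(t)\|_\infty^4\lesssim\|\nabla f\|_2^2\|\nabla w(t)\|_6^2$. We conclude by the Strichartz estimate $\|\nabla w\|_{L^2_tL^6_x(\R)}\lesssim\|\nabla f\|_2$ of \cite{keeltao}.

Let $n=4$. As is customary for radial endpoint estimates (see \cite{taowave,glny}), we use the Hardy--Littlewood maximal function in time. By density and Fatou's lemma we may assume that $\hat f\in C_c^\infty$. Polar coordinates and the substitution $\lambda=|\xi|^2$ give
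\[
w(t,x)=\int_0^\infty e^{-it\lambda}\,\psi(|x|^2\lambda)\,h(\lambda)\,d\lambda .
\]
Here $h(\lambda)$ is a constant multiple of $\lambda\hat f(\sqrt\lambda)$, and $\psi(\lambda)$ is the mean of $e^{i\sqrt\lambda\,\omega_1}$ over $\omega\in\mathbb S^3$, namely
\[
\psi(\lambda)=\sum_{j\ge0}\frac{(-\lambda/4)^j}{j!\,(j+1)!}\qquad(\lambda\ge0).
\]
By Plancherel's theorem, $\|w(\cdot,0)\|_{L^2(\R)}\sim\|h\|_{L^2(0,\infty)}\sim\|\nabla f\|_2$.

Termwise integration gives $\int_0^\infty e^{-z\lambda}\psi(\lambda)\,d\lambda=4(1-e^{-1/(4z)})$ for $\Re z>0$, and the right-hand side is bounded in this half-plane. Extend $\psi$ to a bounded continuous function on $\R$ by setting $\psi(\lambda):=e^\lambda$ for $\lambda<0$. Letting $z\to is$, we find that its distributional Fourier transform is
\[
\hat\psi(s)=4\big(1-e^{\frac i{4s}}\big)+\frac1{1-is}.
\]
The terms of order $1/s$ cancel at infinity, so $|\hat\psi(s)|\lesssim(1+s^2)^{-1}$. Fourier inversion now gives
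\[
w(t,x)=\frac1{2\pi}\int_\R\hat\psi(s)\,w(t-|x|^2s,0)\,ds .
\]
Hence $\|w(t)\|_\infty$ is at most a constant times the maximal function of $w(\cdot,0)$ at $t$. The maximal operator is bounded on $L^2(\R)$, and \eqref{strich} follows. \qed

\end{document}
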